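\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\title{Isometric submersions of bounded symmetric domains are boundary projections and period functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the holomorphic maps from a bounded symmetric domain to an arbitrary complex manifold which are isometric submersions for the Kobayashi metrics. Up to a covering, every such map is a product of projections onto boundary components and explicit rational functions, which we call period functions. In particular, the target is locally symmetric. This solves a problem raised by Gekhtman and Greenfield. It also extends Knese's description of equality in the Schwarz lemma from the polydisk to all bounded symmetric domains, including the exceptional ones. The key step is a fourth-order inequality for the dual Kobayashi norm, which we prove by splitting a covector into covectors of rank one.
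\end{abstract}

\section{Introduction}

\subsection{Isometric quotients of complex domains}
Holomorphic maps do not increase the Kobayashi metric. A holomorphic map is an \emph{isometric submersion} if it loses nothing transverse to its fibers: its derivative at each point sends the closed unit ball onto the closed unit ball. Equivalently, pulling back covectors preserves the dual norm. For a map to the disk $\D$, this means equality in the Schwarz--Pick lemma at every point.

Gekhtman and Greenfield \cite{GG} proved that a holomorphic isometric submersion $\mathcal T_{g,n}\to\mathcal T_{k,m}$ of Teichm\"uller spaces, with $k\ge1$ and $2k+m\ge5$, is a forgetful map. Antonakoudis \cite{Ant} showed that in dimensions at least two there are no such submersions between a Teichm\"uller space and a bounded symmetric domain. The remaining case, that of two bounded symmetric domains, is posed as a problem in \cite[\S1.5]{GG}. The only previous classification we know of is Knese's \cite{Kn}, for maps $\D^n\to\D$.

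\subsection{Isometric submersions of bounded symmetric domains}
We solve this problem, with no assumption on the target. The answer is built from two kinds of maps, both considered up to biholomorphisms of source and target.

An irreducible bounded symmetric domain fibers over each of its boundary components, through its realization as a Siegel domain of the third kind. We call these fibrations, together with the identity, \emph{boundary projections}. They play the role of forgetful maps. On the Siegel upper half-space $\Sg_g$, they send a matrix to its upper left $h\times h$ block.

To describe the second kind, let $\Omega_1,\dots,\Omega_k$ be irreducible, and let each $\iota_i:\Omega_i\to\Sg_{g_i}$ be one of the following.
\begin{enumerate}
\item[(a)] The identity map of $\Sg_g$, $g\ge1$.
\item[(b)] A \emph{positive functional} $J+iC\to\HH=\Sg_1$ on the tube over a symmetric cone $C\subset J$, that is, a linear functional which is positive on $C$.
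\item[(c)] A \emph{twisted entry} $\Sg_g\to\HH$, that is, the restriction to symmetric matrices of a boundary projection from the domain of all $g\times g$ matrices onto a disk.
\end{enumerate}
A \emph{period function} on $\Omega_1\times\dots\times\Omega_k$ is a map to $\HH\cong\D$ of the form
\[
(z_1,\dots,z_k)\mapsto\bigl(\gamma\cdot\diag(\iota_1(z_1),\dots,\iota_k(z_k))\bigr)_{11},
\qquad \gamma\in \mathrm{Sp}\bigl(2\textstyle\sum g_i,\R\bigr).
\]
A \emph{standard map} on $\Omega=\Omega_{(0)}\times\Omega_{(1)}\times\dots\times\Omega_{(l)}$ is a map
$(z_0,\dots,z_l)\mapsto(G_1(z_1),\dots,G_l(z_l))$,
where each $G_\nu$ is either a period function or a boundary projection with target of dimension at least two. The factor $\Omega_{(0)}$ may be a point.

\begin{Theorem}[Main Result]\label{main}
Let $\Omega$ be a bounded symmetric domain and $N$ a connected complex manifold. A holomorphic map $F:\Omega\to N$ is an isometric submersion for the Kobayashi metrics if and only if it is a standard map followed by a holomorphic covering.
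\end{Theorem}

In particular, the universal cover of $N$ is a bounded symmetric domain. If $\Omega$ is irreducible and $N$ is simply connected of dimension at least two, then $F$ is a boundary projection. For maps to the disk we get the following.

\begin{Corollary}\label{schwarz}
Let $f$ be a holomorphic map from a connected open subset of $\Omega$ to $\D$. Suppose $df$ has norm one at every point, with respect to the Kobayashi metrics of $\Omega$ and $\D$. Then $f$ is the restriction of a period function of some of the factors of $\Omega$. Such an $f$ exists if and only if $\Omega$ has a factor of tube type.
\end{Corollary}

{\em Remark 1:} On the polydisk, only the maps (a) with $g=1$ are needed. In the disk model, the period functions are then the transfer functions of symmetric unitary matrices, and Corollary \ref{schwarz} is Knese's theorem.

{\em Remark 2:} The twisted entries appear to be new. An example on $\Sg_3$ is
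\[
\tau\mapsto\tau_{33}-\begin{pmatrix}\tau_{13}&\tau_{23}\end{pmatrix}
\begin{pmatrix}\tau_{11}&\tau_{12}+i\\ \tau_{12}-i&\tau_{22}\end{pmatrix}^{-1}
\begin{pmatrix}\tau_{13}\\ \tau_{23}\end{pmatrix}.
\]
For $g\ge3$, the family (c) cannot be omitted from the list; see Section \ref{realize}.

\subsection{Infinitesimal geometry of the cotangent space}
The classification is local. Call a holomorphic submersion $F$, defined on a connected open subset of $\Omega$, \emph{equidistant} if for each covector $\beta$ on the target, the dual Kobayashi norm of $F^*\beta$ is constant along the fiber. This condition does not refer to a metric on the target.

\begin{Theorem}\label{local}
If $F$ is equidistant, there is a standard map $G$ on $\Omega$ with $\ker dF=\ker dG$.
\end{Theorem}

The dual Kobayashi norm is a trace norm, and it is real-analytic on covectors of fixed rank. By polarizing it, we find coordinates in which the bundle of covectors $F^*\beta$ is a linear subspace. This subspace is determined by the $2$-jet of $F$ at one point. The $2$-jet is in turn encoded by a real subspace $\Lambda$ of the tangent space to the fiber.

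The main difficulty is to decide which $\Lambda$ occur. The fourth-order term of the dual norm must be invariant under translation by $\Lambda$. We show that this term dominates certain nonnegative polynomials, one for each rank one constituent of the covector (Proposition \ref{quartic}). Each of these is then invariant as well. The resulting equations can be solved by Peirce calculus, uniformly for classical and exceptional domains. Only the symmetric matrices need separate treatment.

\subsection{Infinitesimal to global}
We realize every solution by a standard map $G$. Then $F$ and $G$ have the same fibers near a point, and Theorem \ref{main} follows by analytic continuation. The local theorem also applies to foliations.

\begin{Corollary}\label{foliation}
Let $\Gamma$ be a torsion-free lattice in $\mathrm{Aut}(\Omega)$. A holomorphic foliation of $\Gamma\backslash\Omega$ which is locally defined by equidistant submersions lifts to the foliation by the fibers of a projection of $\Omega$ onto a product of factors.
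\end{Corollary}

\subsection{Related work}
Passing to cotangent spaces is the starting point of both \cite{Ant} and \cite{GG}. Theorem \ref{main} contains the half of Antonakoudis's theorem in which the source is symmetric, since Teichm\"uller spaces of dimension at least two are not symmetric.

Polarization of a metric identity goes back to Calabi \cite{Cal}, and our coordinates are a version of Bochner's coordinates for a K\"ahler potential. Knese's proof also polarizes. On the polydisk this produces a unitary matrix directly, and no fourth-order obstruction arises.

The dual problem, concerning isometric embeddings of bounded symmetric domains, is studied by Kim and Seo \cite{KS} and by Lemmens and Walsh \cite{LW}. Kosi\'nski and McCarthy \cite{KM} classify the totally geodesic algebraic subvarieties of the polydisk. We do not treat non-holomorphic maps or infinite-dimensional domains.

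\subsection{Outline}
Section \ref{Inf} is infinitesimal. In \ref{jordan} and \ref{examples}, we fix notation and check that standard maps are isometric submersions. In \ref{polar} and \ref{ineq}, we polarize the dual norm and prove the quartic inequality. In \ref{apply}, we apply these results to an equidistant map. In \ref{factor} and \ref{large}, we solve the resulting equations in each irreducible factor.

Section \ref{Glob} assembles the factors, constructs the matching standard map, and finishes the proofs.

\section{Infinitesimal Geometry}\label{Inf}

\subsection{Jordan triples}\label{jordan}
Our references are \cite{Loos} and \cite{FK}. Realize $\Omega$ as the open unit ball of a finite-dimensional JB$^*$-triple $V$, with irreducible factors $V^i$. Write
\[
D(x,y)z=\{x,y,z\},\qquad Q(x)y=\{x,y,x\},\qquad B(x,y)=1-2D(x,y)+Q(x)Q(y).
\]
For matrices, $\{x,y,z\}=\frac12(xy^*z+zy^*x)$. The inner product $\la\cdot,\cdot\ra$, with norm $|\cdot|$, is linear in the first variable and satisfies $D(x,y)^*=D(y,x)$. We normalize it so that minimal tripotents have length one.

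Every $a\in V$ is a sum $\sum s_je_j$, where $s_j>0$ and the $e_j$ are orthogonal minimal tripotents. The number of terms is the \emph{rank} of $a$, and $e(a)=\sum e_j$ is its \emph{support}. We have $\|a\|=\max s_j$, and the dual norm is $\|a\|_1=\sum s_j$. The Kobayashi norm of a vector $y$ at $x\in\Omega$ is $\|B(x,x)^{-1/2}y\|$. We represent the covector $\la\cdot,b\ra$ at $x$ by the pair $(x,b)$. Its dual norm is
\[
H(x,b)=\|B(x,x)^{1/2}b\|_1.
\]

For a tripotent $e$, let $V_k(e)$ be the $k$-eigenspace of $2D(e,e)$, $k=0,1,2$. The Peirce rules state that $\{V_j,V_k,V_l\}\subset V_{j-k+l}$ and $\{V_2,V_0,V\}=\{V_0,V_2,V\}=0$. The space $V_2(e)$ is a Jordan algebra with product $\{z,e,z'\}$ and involution $z^*=Q(e)z$. For $z\in V_2(e)$ we have $D(z,e)=D(e,z^*)$. The self-adjoint part $J(e)$ is a Euclidean Jordan algebra. We write $p\le e$ if $p$ is an idempotent in it.

If $e=e_1+\dots+e_r$ as above, then $V_2(e)=\bigoplus_{1\le j\le k\le r} V_{jk}$ and $V_1(e)=\bigoplus_j V_{j0}$ denote the joint Peirce decompositions. We use two further facts.
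\begin{enumerate}
\item[(J1)] Let $p,p'$ be orthogonal minimal tripotents in $V^i$. The space $V_1(p)\cap V_1(p')$ has the real form
\[
Z_{pp'}=V_1(p)\cap V_1(p')\cap J(p+p').
\]
Its dimension $d\ge1$ depends only on $V^i$, and $d=1$ exactly when $V^i$ is a space of symmetric matrices. Each $f\in Z_{pp'}$ with $|f|^2=2$ is a tripotent with the same Peirce spaces as $p+p'$. It satisfies $Q(f)p=p'$, and $Q(f)g=-g$ for $g\in Z_{pp'}$ orthogonal to $f$.
\item[(J2)] (\cite[Proposition 2.1]{DF}.) Let $p$ be a minimal tripotent and $u\in V_1(p)$. The subtriple generated by $p$ and $u$ is isomorphic to a subtriple of the $2\times2$ matrices, with $p\mapsto E_{11}$ and $u\mapsto u_{12}E_{12}+u_{21}E_{21}$. Here $|u_{12}|$ and $|u_{21}|$ are the singular values of $u$ in $V$, possibly zero. If both equal $1$, then $p'=Q(u)p$ is a minimal tripotent orthogonal to $p$, and $u\in Z_{pp'}$.
\end{enumerate}
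In the situation of (J2), put
\begin{equation}\label{W}
W(u)=2\la\{u,u,u\},u\ra-|u|^4=\bigl(|u_{12}|^2-|u_{21}|^2\bigr)^2\ge0.
\end{equation}

\subsection{Boundary projections and period functions}\label{examples}
Let $V$ be irreducible and $c$ a tripotent, with Peirce projection $P_0(c)$ onto $V_0(c)$. The boundary projection $\pi_c:\Omega\to\Omega\cap V_0(c)$ is
\begin{equation}\label{pic}
\pi_c(z)=P_0(c)B(z,c)^{-1}\bigl(z-Q(z)c\bigr)=P_0(c)\bigl(z+Q(z)c\bigr)+O(|z|^3).
\end{equation}
The stabilizer of the boundary component $c+\Omega\cap V_0(c)$ acts transitively on $\Omega$, and $\pi_c$ is equivariant for this group; see \cite{WK} or \cite[Chapter III]{Sat}. For vectors $\omega,\eta\in\C^g$, write $\omega\cdot\eta=\frac12(\omega\eta^T+\eta\omega^T)$.

\begin{Lemma}\label{standard}
Standard maps are isometric submersions.
\end{Lemma}
\begin{proof}
The derivative of $\pi_c$ at $0$ is a projection of norm one. By equivariance, $\pi_c$ is an isometric submersion.

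A positive functional on a tube is extremal at the base point, because its norm is its value on the unit of $J$. The affine automorphisms act transitively and preserve the class of positive functionals, so it is extremal everywhere.

The differential of a boundary projection onto a disk has rank one at every point. The covector $\omega\eta^T$ restricts on symmetric matrices to $\omega\cdot\eta$, and
\[
\|\omega\cdot\eta\|_1=|\omega||\eta|=\|\omega\eta^T\|_1 .
\]
Similarly, $\omega\omega^T$ restricts on block diagonal symmetric matrices to $(\omega_i\omega_i^T)_i$, which has norm $\sum|\omega_i|^2=|\omega|^2$. Both inclusions of domains are equivariant, so restriction preserves the norms of rank one covectors at every point. Hence twisted entries are isometric submersions, and so are the maps $(\tau_i)\mapsto(\gamma\cdot\diag(\tau_i))_{11}$.

Finally, products and compositions of isometric submersions are isometric submersions.
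\end{proof}

\subsection{Polarizing the dual norm}\label{polar}
Fix $a=\sum s_je_j\ne0$ with support $e$. Let $M$ be the complex manifold of elements having the same rank as $a$ in each factor. Put
\[
E=V_2(e)\oplus V_1(e),\qquad L=D(a,e)=D(e,a),\qquad (y,z)=\la Ly,z\ra .
\]
Then $T_aM=E$. The operator $L$ vanishes on $V_0(e)$ and acts on $V_{jk}$ by $(s_j+s_k)/2$, where $s_0=0$. So $(\cdot,\cdot)$ is an inner product on $E$.

The map $v\mapsto Q(v)a$ has derivative $2L$ at $e$, and it parametrizes $M$ near $a$ by a neighborhood of $e$ in $E$. To a point $m=(x,b)\in\Omega\times M$ near $m_0=(0,a)$, we attach $v,w\in E$ by
\begin{equation}\label{coords}
b=Q(v)a,\qquad Lw=\{x,v,a\}.
\end{equation}
At $m_0$ we have $\delta b=2L\delta v$, and $\delta w$ is the $E$-component of $\delta x$. We give $\Omega\times M$ the complex structure of the cotangent bundle, in which $x,\bar b,\bar v,w$ are holomorphic.

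A real-analytic function on a complex manifold has a unique \emph{polarization}. This is a function of two nearby points, holomorphic in one and antiholomorphic in the other, which restricts to the given function on the diagonal.

\begin{Lemma}\label{normal}
The polarization of $H$ near $m_0$ is
\[
H(m,m')=(v,v')-(w',w)+R(m,m'),
\]
where $R$ depends only on $v,w,v',w'$ and vanishes to second order at $m_0$ in each argument separately.
\end{Lemma}
\begin{proof}
The trace norm and the support are real-analytic on $M$. Let $h(b,b')$ and $e(b,b')$ be their polarizations, taken holomorphic in $b$. On $M$ we have
\[
Q(e(b))b=b,\qquad \|b\|_1=\la e(b),b\ra,\qquad d\|\cdot\|_1=\re\la\cdot,e(b)\ra .
\]
Polarizing the first identity gives $Q(e(b,a))a=b$. Thus $v$ is the $E$-component of $e(b,a)$. The other two identities then show that $h(b,a)=\la v,a\ra$, and that the derivative of $h(b,\cdot)$ at $a$ along $\delta b\in E$ is $\frac12\la v,\delta b\ra$.

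The identity $h(gb,b')=h(b,g^*b')$ holds for linear automorphisms $g$ of $\Omega$ near the identity. It is holomorphic in $g$, so it holds near the identity in the complexified group. This group contains $B(x,x')$ and $B(x,x)^{1/2}$. Therefore
\[
H(m,m')=h(b,B(x,x')b')=h(B(x',x)b,b').
\]
It follows that $H(m,m_0)=(v,e)$, and that the derivative of $H(m,\cdot)$ at $m_0$ is
\begin{equation}\label{deriv}
\tfrac12\la v,\delta b-2\{x,\delta x,a\}\ra=(v,\delta v)-(\delta w,w).
\end{equation}
So $R$ vanishes to second order in $m'$, and by Hermitian symmetry also in $m$.

Adding an element of $V_0(e(b))$ to $x$ does not change $B(x',x)b$. Hence it does not change $H(m,\cdot)$, nor, by \eqref{deriv}, the coordinates $v,w$. By dimension, these affine spaces are the local fibers of the submersion $m\mapsto(v,w)$. So $R$ depends only on the coordinates.
\end{proof}

\subsection{A quartic inequality}\label{ineq}
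For $u\in E$ and small real $t$, let $\gamma_u(t)=(x,b)$ be the point with $v=e+tu$, $w=tu$ and $x\in E$. By Lemma \ref{normal},
\begin{equation}\label{theta}
H(\gamma_u(t))=\|a\|_1+2t\re(u,e)-\Theta_a(u)t^4+O(t^5),
\end{equation}
where $\Theta_a$ is a real quartic form on $E$. For a minimal tripotent $p\le e$, let $u_p$ be the $V_1(p)$-component of $u$, and put
\[
\Delta_p(u)=\{u,u,p\}-D(p,p)L^{-1}\{u,u,a\}.
\]

\begin{Proposition}\label{quartic}
For each minimal tripotent $p\le e$, there is an $\varepsilon>0$ such that
\[
\Theta_a(u)\ge\varepsilon\bigl(|\Delta_p(u)|^2+W(u_p)\bigr)\qquad\text{for all }u\in E.
\]
\end{Proposition}
\begin{proof}
We first show that $\Theta_p(u)=\frac34W(u_p)$. The curve $\gamma_u$ stays in the subtriple generated by $p$ and $u$. On elements of rank one, the trace norm equals the spectral norm, which can be computed in that subtriple. By (J2), we may therefore assume that $p=E_{11}$ and $u=\lambda E_{11}+u_{12}E_{12}+u_{21}E_{21}$.

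Put $\delta=|u_{12}|^2-|u_{21}|^2$. Then $b=\omega\eta^T$, with $\omega=(1+t\lambda,tu_{21})^T$ and $\eta=(1+t\lambda,tu_{12})^T$. The second equation in \eqref{coords} reads
\[
x\bar\eta=(\rho,tu_{21})^T,\qquad \omega^*x=(\rho',tu_{12}),\qquad \rho+\rho'=2t\lambda .
\]
Computing $\omega^*x\bar\eta$ in two ways gives $\rho-\rho'=t^2\delta+O(t^3)$. Now $H^2=XY$, where $X=|\omega|^2-|\omega^*x|^2$ and $Y=|\eta|^2-|x\bar\eta|^2$. We find
\[
\tfrac12(X+Y)=1+2t\re\lambda-\tfrac14\delta^2t^4+O(t^5),\qquad Y-X=2\delta t^2+O(t^3).
\]
So $H=1+2t\re\lambda-\frac34\delta^2t^4+O(t^5)$, as claimed.

Now let $a$ be arbitrary. Since $a$ is positive definite in $J(e)$, we can write $a=\sum t_jp_j$ with $t_j>0$, where the $p_j\le e$ are minimal tripotents and $p_1=p$. They need not be orthogonal. With $L_j=D(p_j,p_j)=D(p_j,e)$, we have $L=\sum t_jL_j$. The triangle inequality gives
\begin{equation}\label{triangle}
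H(x,Q(v)a)\le\sum t_jH(x,Q(v)p_j).
\end{equation}

We expand the $j$th term along $\gamma_u$, using the coordinates \eqref{coords} based at $p_j$. Let $u_j$ be the component of $u$ in $V_2(p_j)\oplus V_1(p_j)$. These coordinates are $v_j=p_j+tu_j$ and $w_j=tu_j+\rho_j$, where
\[
L_j\rho_j=\{x,v,p_j\}-tL_ju=L_jx+t\{x,u,p_j\}-tL_ju .
\]
By the definition of $\gamma_u$, we have $\sum t_jL_j\rho_j=0$ and $x=tu-t^2L^{-1}\{u,u,a\}+O(t^3)$. Hence $L_j\rho_j=t^2\Delta_{p_j}(u)+O(t^3)$. It follows that $\sum t_j\la L_jv_j,v_j\ra=(v,v)$. Since $0\le L_j\le1$, we also get
\[
\sum t_j\la L_jw_j,w_j\ra=(w,w)+\sum t_j\la L_j\rho_j,\rho_j\ra
\ge(w,w)+t^4\sum t_j|\Delta_{p_j}(u)|^2+O(t^5).
\]
By the first part of the proof, the remainder in the $j$th term is $-\frac34W(u_{p_j})t^4+O(t^5)$. Comparing coefficients of $t^4$ in \eqref{triangle} yields
\[
\Theta_a(u)\ge\sum t_j\bigl(|\Delta_{p_j}(u)|^2+\tfrac34W(u_{p_j})\bigr).\qedhere
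\]
\end{proof}

\subsection{Applying the quartic inequality}\label{apply}
Let $F$ be a nonconstant equidistant submersion with target $N$. Let $\W$ be the bundle of covectors $F^*\beta$, and let $q:\W\to T^*N$ be the natural submersion. Choose a point of $\W$ at which the rank is maximal in every factor. After an automorphism of $\Omega$, this point is $m_0=(0,a)$. Near it, $\W$ is a complex submanifold of $\Omega\times M$.

Let $I\subset V$ be the fiber of $\W$ over $0$. Then $I\subset T_aM=E$. Put
\[
K=L^{-1}I,\qquad U=E\cap\ker dF_0 .
\]
The decomposition $E=U\oplus K$ is orthogonal for $(\cdot,\cdot)$, and $e\in K$. From now on, orthogonal projections in $E$ are taken for this inner product. Let $\Pi$ be the one onto $U$.

For $b\in I$ corresponding to a covector $\beta$ on $N$, let $S_b=\beta\circ d^2F_0$, computed in any chart of $N$. This is a symmetric bilinear form, antilinear in $b$. We only use its values on $\ker dF_0\times V$, which do not depend on the chart.

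\begin{Proposition}\label{data}
There is an antiunitary involution $\sigma$ of $U$ such that
\begin{equation}\label{S}
S_a(u,z)=2(z,\sigma u)\qquad(u\in U,\ z\in V).
\end{equation}
Let $\Lambda$ be its fixed space, and let $C=\Lambda\oplus K$.
\begin{enumerate}
\item Near $m_0$, the bundle $\W$ is given by the equation $\Pi v=\sigma\Pi w$. In particular, $(a,I,\sigma)$ determines $\ker dF$ near $0$, and $Q(k)a\in I$ for all $k\in K$.
\item For $u\in C$, $n\in\Lambda$ and every minimal $p\le e$, we have $\Delta_p(u+n)=\Delta_p(u)$ and $W(u_p+n_p)=W(u_p)$.
\end{enumerate}
\end{Proposition}
\begin{proof}
The restriction of $H$ to $\W$ is pulled back by $q$. So for $m,m'\in\W$, the polarization $H(m,m')$ depends only on $q(m)$ and $q(m')$.

For $u\in U$, the fiber of $q$ has a tangent vector at $m_0$ with $\delta x=u$ and $\la\cdot,\delta b\ra=S_a(u,\cdot)$. As $\delta b\in E$, formula \eqref{S} defines an antilinear map $\sigma:U\to E$. This tangent vector has $(\delta v,\delta w)=(\sigma u,u)$. By \eqref{deriv},
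\begin{equation}\label{linear}
(v,\sigma u)=(u,w)\qquad\text{on }\W .
\end{equation}
Differentiating \eqref{linear} along the tangent vectors $(k,0)$, $k\in K$, shows that $\sigma u\in U$. Differentiating along $(\sigma u',u')$ gives $(\sigma u',\sigma u)=(u,u')$. The symmetry of $S_a$ now implies $\sigma^2=1$.

Equation \eqref{linear} thus says that $\Pi v=\sigma\Pi w$. This defines a complex submanifold of dimension
\[
\dim V+\dim E-\dim U=\dim V+\dim I=\dim\W,
\]
so it defines $\W$ near $m_0$. Taking $x=0$ and $v\in K$ gives $Q(k)a\in I$ for $k$ near $e$, hence for all $k\in K$. This proves (1).

By (1), every $(\delta v,\delta w)\in K\times K$ is realized by a tangent vector to $\W$. By \eqref{deriv}, the $K$-components of $v$ and $w$ therefore depend only on $q(m)$. Counting dimensions, they form a local chart of $T^*N$. So on $\W$, the norm $H$ is a function of these two components.

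For $u\in C$, the curve $\gamma_u$ lies in $\W$, and its $K$-components do not change when $n\in\Lambda$ is added to $u$. By \eqref{theta}, $\Theta_a(u+n)=\Theta_a(u)$. By Proposition \ref{quartic}, the polynomials $\Delta_p(u+sn)$ and $W(u_p+sn_p)$ are then bounded for $s\in\R$. Hence they are constant.
\end{proof}

We call $(a,I,\sigma)$ the \emph{data} of $F$. Everything above applies equally to any $b\in I$ of the same ranks as $a$. For such $b$, and $u,u'$ in the corresponding space $U$, formula \eqref{S} gives
\begin{equation}\label{bound}
|S_b(u,u')|^2\le4(u,u)_b\,(u',u')_b .
\end{equation}
We now turn part (2) into linear conditions. Note that
\begin{equation}\label{perp}
\Lambda=\{y\in E:\im(y,u)=0\text{ for all }u\in C\}.
\end{equation}

\begin{Lemma}\label{two}
\begin{enumerate}
\item Let $z_1,z_2\in J(e)$ and $\xi=D(z_1,z_2)-D(z_2,z_1)$. Then $L^{-1}\xi$ preserves $\Lambda$ and $K$.
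\item Let $p\le e$ be minimal, and let $n\in\Lambda$ be such that $f=n_p$ has $|f|^2=2$. Then $p'=Q(f)p$ is a minimal tripotent orthogonal to $p$, and $f\in Z_{pp'}$. Moreover, $L^{-1}g\in\Lambda$ for every $g\in Z_{pp'}$ orthogonal to $f$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Take $n\in\Lambda$ and $u\in C$. Put $\Phi=D(n,u)+D(u,n)$ and $y=L^{-1}\Phi a$. The linear term in $s$ of $\Delta_p(u+sn)$ vanishes, so $\Phi p=D(p,p)y=\{y,e,p\}$. The minimal $p\le e$ span $V_2(e)$, so $\Phi z=\{y,e,z\}$ for all $z\in V_2(e)$. Hence
\[
\la\Phi z_1,z_2\ra=\la y,\{e,z_1,z_2\}\ra
\]
is symmetric in $z_1,z_2$.

On the other hand, $\la D(n,u)z_1,z_2\ra=\la D(z_1,z_2)n,u\ra$, and $\xi$ is skew-adjoint. So
\[
0=\la\Phi z_1,z_2\ra-\la\Phi z_2,z_1\ra=\la\xi n,u\ra+\la\xi u,n\ra=2i\im\la\xi n,u\ra .
\]
By \eqref{perp}, $L^{-1}\xi n\in\Lambda$. The operator $L^{-1}\xi$ is complex-linear and skew-adjoint for $(\cdot,\cdot)$, so it also preserves $U$ and $K$.

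(2) We have $W(f)=W(0)=0$, so the first assertion follows from \eqref{W} and (J2). Let $u\in C$ and $y=u_p$. Then $W(f+sy)=W(sy)=s^4W(y)$.

Since $V_0(f)\subset V_0(p)$, we have $y=y_2+y_1$ with $y_k\in V_k(f)$. Write $y_2=\lambda f+g_1+ig_2$, where $g_1,g_2\in Z_{pp'}$ are orthogonal to $f$. By \eqref{W} and (J1), the coefficient of $s^2$ in $W(f+sy)$ is
\[
8|y_2|^2+4|y_1|^2+4\re\la Q(f)y_2,y_2\ra-4|y|^2-4\bigl(\re\la y,f\ra\bigr)^2=8|g_2|^2 .
\]
Thus $g_2=0$, and $\la g,u\ra=\la g,g_1\ra$ is real. Now apply \eqref{perp}.
\end{proof}

\subsection{The structure in one factor}\label{factor}
Fix a factor $V^i$ in which $a$ has a nonzero component $a^i=\sum_{j=1}^r s_je_j$, with support $e^i$. In this section the spaces $V_{jk}$ are taken inside $V^i$. There is an orthogonal decomposition
\[
E\cap V^i=\C e^i\oplus A,\qquad A=E_2\oplus E_1,
\]
where $E_2=\{z\in V_2(e^i):\la z,a\ra=0\}$ and $E_1=\bigoplus_j V_{j0}$.

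If $V^i$ consists of symmetric matrices, we call the factor \emph{flat} when $r=1$ and \emph{twisted} when $r=2$. This includes the flat factor $V^i=\C$. In all other cases, we call the factor \emph{regular}.

For $j\ne k$ and $z\in Z_{e_je_k}$ with $|z|^2=2$, put
\[
\xi_z=2\bigl(D(z,e_k)-D(e_k,z)\bigr),\qquad T_z=L^{-1}\xi_z .
\]
The operator $\xi_z$ is a derivation of the triple product. The Peirce rules give
\[
\xi_ze_k=z,\qquad \xi_ze_j=-z,\qquad \xi_zz=2(e_j-e_k).
\]
For $l\notin\{j,k\}$, including $l=0$, it interchanges $V_{jl}$ and $V_{kl}$, and has square $-1$ on their sum. It kills the complement of $z$ in $V_{jk}$ and all remaining Peirce spaces.

Put $\delta_{jk}=e_j/s_j-e_k/s_k$. Then $T_zz=2\delta_{jk}$ and $T_z\delta_{jk}=-2z/(s_js_k)$. On $V_{jl}\oplus V_{kl}$, we have $T_z^2=-4/((s_j+s_l)(s_k+s_l))$. So the eigenspace of $T_z^2$ for the eigenvalue $-4/(s_js_k)$ is
\[
A_z=\mathrm{span}(z,\delta_{jk})\oplus V_{j0}\oplus V_{k0}.
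\]

Let $\A$ be the unital real algebra generated by the $T_z$. By Lemma \ref{two}(1), it preserves $\Lambda$ and $K$. It is closed under adjoints. Hence it contains the orthogonal projections onto the spaces $A_z$, and onto their sums and intersections.

\begin{Lemma}\label{regular}
In a regular factor, the projections onto $E_2$ and $E_1$ preserve $\Lambda$ and $K$. Moreover:
\begin{enumerate}
\item Either $E_2\subset K$, or $E_2\subset U$ and $\sigma z=\mu z^*$ on $E_2$ for a constant $\mu$ with $|\mu|=1$.
\item There is a tripotent $c\in V^i$ orthogonal to $e^i$, with $e^i+c$ maximal in $V^i$, such that
\[
K\cap E_1=E_1\cap V_0(c),\qquad U\cap E_1=E_1\cap V_1(c),\qquad \sigma u=2\{c,u,e\}\ \text{ on }U\cap E_1.
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
If $r=1$, then $E_2=0$. Suppose $r\ge2$; we first show that $\A$ contains the projection onto $E_1$.

If $r\ge3$, take $z\in Z_{e_je_k}$ and $z'\in Z_{e_je_l}$ with $k\neq l$. Then $A_z\cap A_{z'}=V_{j0}$, so $\A$ contains the projection onto each $V_{j0}$. If $r=2$, then $d\ge2$, and we take orthogonal $z,z'\in Z_{e_1e_2}$. The operator $(T_zT_{z'})^2$ is invertible on $E_1$ and zero on its complement. In both cases the claim follows.

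Consequently, $\A$ contains the projections onto the planes $\mathrm{span}(z,\delta_{jk})$ and onto their sum $E_2$. It also contains the projection onto each line $\C\delta_{jk}$. For $d\ge2$, intersect two of the planes. For $r\ge3$, compress the projection onto a plane of type $jl$ to one of type $jk$; here we use $(\delta_{jk},\delta_{jl})=1/s_j\ne0$.

An operator on $E_2$ commuting with $\A$ thus has every $\delta_{jk}$ as an eigenvector. The eigenvalues agree because $(\delta_{jk},\delta_{jl})\neq0$. Applying the $T_z$, we see that the operator is scalar. Applied to $\Pi$, this gives the alternative in (1). When $E_2\subset U$, applying it to $z\mapsto\sigma(z^*)$ gives the formula for $\sigma$.

Now let $r\ge 1$ and $p=e_1$. We claim that the projection onto $V_{10}$ preserves $\Lambda$, and that $Z_{pp'}\subset\Lambda$ whenever $f\in\Lambda\cap V_{10}$, $|f|^2=2$ and $p'=Q(f)p$.

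If $r\ge2$, it suffices to consider $n\in\Lambda\cap E_1$; if $r=1$, let $n\in\Lambda$ be arbitrary. Either way, the projection of $n$ to $V_{10}$ is $f=n_p$. Suppose $f\ne0$, and scale so that $|f|^2=2$. By Lemma \ref{two}(2), $f\in Z_{pp'}$. The Peirce rules give $p'\in V_0(e)$ and $Z_{pp'}\subset V_{10}$.

If $d=1$, then $r\ge3$, so $f\in\Lambda$ by the above, and $Z_{pp'}=\R f$. If $d\ge2$, note that $L$ is scalar on $V_{10}$. So Lemma \ref{two}(2) shows that $\Lambda$ contains every $g\in Z_{pp'}$ orthogonal to $f$. Applying the same lemma to $n=g$ gives $f\in\Lambda$. This proves the claim.

Suppose $\tilde f\in\Lambda\cap V_{10}$ is orthogonal to $Z_{pp'}$ for the real inner product. Hermitian inner products on $\Lambda$ are real, so $\tilde f$ is orthogonal to $V_1(p)\cap V_1(p')$. Hence $\tilde f\in V_0(p')$ and $Q(\tilde f)p\in V_0(p')$. By induction,
\[
\Lambda\cap V_{10}=Z_{pp_1'}\oplus\dots\oplus Z_{pp_k'}
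\]
for mutually orthogonal minimal tripotents $p'_1,\dots,p'_k\in V_0(e)\cap V^i$. Let $c$ be their sum. Then $U\cap V_{10}=V_{10}\cap V_1(c)$ and $K\cap V_{10}=V_{10}\cap V_0(c)$. On $U\cap V_{10}$, we have $\sigma u=2\{c,u,e\}$.

For $z\in Z_{e_1e_j}$, the derivation $\xi_z$ kills $c$ and $e$ and maps $V_{10}$ onto $V_{j0}$. On these two spaces, $T_z$ is a positive multiple of $\xi_z$. So the same description holds in each $V_{j0}$, and the projection onto $V_{j0}$ preserves $\Lambda$ and $K$.

Finally, suppose a minimal tripotent $p''\in V^i$ is orthogonal to $e^i+c$. Choose $f\in Z_{pp''}$ with $|f|^2=2$. Then $f\in V_{10}\cap V_0(c)\subset K$, so $s_1p''=Q(f)a\in I$ by Proposition \ref{data}(1). This contradicts $I\subset E$.
\end{proof}

Next, consider a twisted factor of $g\times g$ symmetric matrices. After a unitary congruence, $a^i=\diag(s_1,s_2,0,\dots,0)$. Write $a^i=\omega\cdot\eta$, where
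\[
\omega=(\sqrt{s_1},i\sqrt{s_2},0,\dots,0)^T,\qquad \eta=(\sqrt{s_1},-i\sqrt{s_2},0,\dots,0)^T .
\]
Let $A^+$ and $A^-$ be the subspaces of $E\cap V^i$ defined by $u\bar\eta=0$ and $u\bar\omega=0$, respectively. Let $z=E_{12}+E_{21}$. Then $A=A_z$, and $\xi_zu=Xu+uX^T$ with $X=E_{12}-E_{21}$. We have
\[
\omega\omega^*+\eta\eta^*=2\diag(s_1,s_2,0,\dots,0),\qquad
\omega\omega^*-\eta\eta^*=-2i\sqrt{s_1s_2}\,X .
\]
These identities give
\begin{equation}\label{tw}
(u,u)=\tfrac12\bigl(|u\bar\omega|^2+|u\bar\eta|^2\bigr),\qquad
Lu=\tfrac12\,\omega\cdot(u\bar\omega)\ \text{ on }A^+,\qquad
Lu=\tfrac12\,\eta\cdot(u\bar\eta)\ \text{ on }A^-.
\end{equation}
They also show that $T_z=\pm2i/\sqrt{s_1s_2}$ on $A^\pm$. Both spaces have dimension $g-1$, so $A=A^+\oplus A^-$. The maps $u\mapsto u\bar\omega$ and $u\mapsto u\bar\eta$ identify $A^+$ with $\eta^\perp$ and $A^-$ with $\omega^\perp$.

\begin{Lemma}\label{twisted}
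In a twisted factor, the projection onto $A$ preserves $\Lambda$ and $K$, and $\sigma$ interchanges $U\cap A^+$ and $U\cap A^-$. Moreover, $K\cap A$ is either $0$ or $E_2$.
\end{Lemma}
\begin{proof}
The first assertions hold because $A=A_z$ and the antilinear map $\sigma$ commutes with $T_z$. They imply that $K\cap A^+$ and $K\cap A^-$ have the same dimension.

Suppose this dimension is positive, and take a nonzero element of each. By \eqref{tw}, $I$ contains the corresponding matrices $\eta\cdot y$ and $\omega\cdot y'$, with $0\ne y\perp\omega$ and $0\ne y'\perp\eta$. Since $a$ has maximal rank, the matrix
\[
\eta\cdot y+\omega\cdot(y'+t\eta)
\]
has rank at most $2$ for all $t\in\C$.

If $\omega,\eta,y$ were independent, this would force $y'=\alpha_1\omega+\alpha_2\eta+\alpha_3y$. A $3\times3$ determinant would then give $\alpha_1=(\alpha_2+t)\alpha_3$ for all $t$. So $y'\in\C\eta$, which is absurd. Thus $y\in\mathrm{span}(\omega,\eta)$, and by symmetry the same holds for $y'$. Hence $K\cap A\subset E_2$. As $\dim E_2=2$, equality holds.
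\end{proof}

\subsection{Factors which contribute at least two dimensions}\label{large}
Let $I^i$ be the projection of $I$ to $V^i$.

\begin{Proposition}\label{big}
Suppose $\dim I^i\ge2$. Then $I^i\subset I$. Moreover, there is a tripotent $c\in V^i$ such that $I^i=V^i\cap V_0(c)$ and $\sigma u=2\{c,u,e\}$ on $U\cap V^i$.
\end{Proposition}
\begin{proof}
A linear space of symmetric matrices of rank at most one has dimension at most one. So the factor is not flat. If it is twisted, Lemma \ref{twisted} gives $K\cap A=E_2$ and $I^i=V_2(e^i)$.

Suppose the factor is regular. We first show that $E_2\subset K$ for some choice of $a$. If this fails for the given $a$, then $r\ge2$ and $E_2\subset U$. Since $\dim I^i\ge2$, we have $K\cap E_1\ne0$. By Lemma \ref{regular}(2), $I$ contains a nonzero $y\in V_{j0}$ for some $j$, say $j=1$.

Replace $a$ by $a+\varepsilon y$, with $\varepsilon>0$ small. The element $s_1e_1+\varepsilon y$ is orthogonal to $e_2,\dots,e_r$, and the rank cannot increase. So it is a positive multiple of a minimal tripotent $e_1'$. We have $\la y,e_1'\ra\ne0$ and $\la y,e_2\ra=0$. Therefore $y\in I$ is not orthogonal to the new space $E_2$, and the alternative $E_2\subset K$ holds for the new $a$.

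When $E_2\subset K$, Lemma \ref{regular} gives
\[
I^i=V_2(e^i)\oplus\bigl(E_1\cap V_0(c)\bigr)=V^i\cap V_0(c).
\]
A space of this form contains $V_2(e(b))$ for each of its elements $b$. So in fact $E_2\subset K$ for every choice of $a$, and the formulas for $I^i$ and $\sigma$ follow from Lemma \ref{regular}.

In both the regular and twisted cases, $I$ contains
\[
L(K\cap A)=\{b\in I^i:\la b,e^i\ra=0\},
\]
and $e^i\in I^i$. As $a$ varies, $a^i$ ranges over an open subset of $I^i$. The elements with support in a fixed line $\C e^i$ form a set of real dimension at most $\dim I^i+1<2\dim I^i$. So $I$ contains two distinct hyperplanes of $I^i$, and hence all of $I^i$.

It remains to compute $\sigma$ on $U\cap V^i=E_1$ in the twisted case. An element $u\in E_1$ is determined by its off-diagonal block, with rows $u_1,u_2\in\C^{g-2}$. Let $\zeta=(1,\bar t,0,\dots,0)^T$. In \eqref{bound}, let $b$ tend to $\zeta\zeta^T\in I$. Then $(u,u)_b\to|u\bar\zeta|^2=|u_1+tu_2|^2$. It follows that
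\[
S_{\zeta\zeta^T}(u,u)=\varphi_t(u_1+tu_2)
\]
for a quadratic form $\varphi_t$ on $\C^{g-2}$.

The left side is a polynomial in $t$ of degree at most $2$. Taking $u_2=0$ and then $u_1=0$, we see that both $\varphi_t$ and $t^2\varphi_t$ are such polynomials. So $\varphi_t$ is independent of $t$. The matrices $\zeta\zeta^T$ span $I^i$. Hence there is a symmetric matrix $c\in V_0(e)\cap V^i$ with $S_b(u,u)=2\la Q(u)c,b\ra$ for $b\in I^i$.

Letting $b\to a-a^i$ in \eqref{bound} shows that $S_{a-a^i}$ vanishes on $E_1\times E_1$. Since $\{c,u,a\}=2L\{c,u,e\}$ for $u\in E_1$, formula \eqref{S} gives $\sigma u=2\{c,u,e\}$. Finally, $\sigma^2=1$ forces $c$ to be a tripotent of rank $g-2$. So $I^i=V^i\cap V_0(c)$.
\end{proof}

\section{The main result}\label{Glob}

\subsection{Set-up}\label{setup}
We begin the proof of Theorem \ref{local}, keeping the notation of Section \ref{apply}. The first step is to split the data into blocks.

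Let $V_{(0)}$ be the sum of the factors with $I^i=0$. By Proposition \ref{big}, each $I^i$ of dimension at least two is a direct summand of $I$. Each such factor will be a block by itself.

In the remaining factors, $I^i=\C a^i$. The corresponding part of $K$ consists of vectors $k=\sum k_ie^i$, and we regard it as a space of functions $i\mapsto k_i$. It contains the constants. By Proposition \ref{data}(1), $Q(k)a=\sum k_i^2a^i$ lies in $I$, so this space is closed under squaring. It is therefore a unital algebra, and is spanned by the indicator functions of a partition. We take the parts of this partition as the remaining blocks.

We now have $V=V_{(0)}\oplus\dots\oplus V_{(l)}$ and $I=\bigoplus I_{(\nu)}$ with $I_{(\nu)}\subset V_{(\nu)}$. So $U=\bigoplus U_{(\nu)}$ and $a=\sum a_{(\nu)}$.

Apply \eqref{bound} to $b=\sum t_\nu a_{(\nu)}$ with all $t_\nu>0$, and let one weight $t_\mu$ tend to $0$. This shows that $S_{a_{(\nu)}}(U_{(\mu)},U)=0$ for $\nu\ne\mu$. Hence different blocks are orthogonal for $S_a$, and $\sigma$ preserves each $U_{(\nu)}$.

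\subsection{Realizing the data}\label{realize}
We next construct, for each block, a boundary projection or period function with the given data. For the maps we construct, the covector $a$ again has maximal rank in each factor. Indeed, the ranks are governed by equivariance for boundary projections and positive functionals, and are at most $1$ and $2$ in cases (a) and (c). So Proposition \ref{data} applies to these maps.

If $\dim I_{(\nu)}\ge2$, take $\pi_c$ with $c$ as in Proposition \ref{big}. By \eqref{pic}, its conormal space at $0$ is $V_0(c)$, and $S_a(u,u)=2\la Q(u)c,a\ra$. So its involution is $u\mapsto2\{c,u,e\}$, as required.

Now consider a block with $\dim I_{(\nu)}=1$, and drop the index $\nu$. Thus $K=\C e$. In each non-flat factor, the space $A=A^i$ lies in $U$ and is preserved by $\sigma$. For each such factor we construct $f_i:\Omega_i\to\D$ of type (b) or (c), with $f_i(0)=0$, such that $\|a^i\|_1f_i$ has differential $\la\cdot,a^i\ra$ and Hessian $2(\cdot,\sigma\,\cdot)$ on $A^i$.

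\emph{Regular factors.} Let $\mu$ and $c$ be as in Lemma \ref{regular}, with $\mu=1$ if $r=1$. We have $E_1\cap V_0(c)=0$. For a maximal orthogonal family of minimal tripotents in an irreducible triple, all the spaces $V_{j0}$ have the same dimension. Hence $V^i=V_2(e^i+c)$, and the factor is of tube type.

Regard $V^i$ as a Jordan algebra with unit $u_0=\mu e^i+c$. The Cayley transform $z\mapsto i(u_0+z)(u_0-z)^{-1}$ maps $\Omega_i$ onto a tube, on which $\alpha=\la\cdot,\mu a^i\ra/\|a^i\|_1$ is a positive functional. Let $\ell:\Omega_i\to\HH$ be the composition, and put
\[
f_i=\mu\,\frac{\ell-i}{\ell+i}=\mu\bigl(\alpha(z)+\alpha(Q(z)u_0)-\alpha(z)^2\bigr)+O(|z|^3).
\]
On $u=u_2+u_1\in E_2\oplus E_1$, the Hessian of $\|a^i\|_1f_i$ is
\[
2\la Q(u)u_0,a\ra=2(u_2,\mu u_2^*)+2(u_1,2\{c,u_1,e\})=2(u,\sigma u).
\]

\emph{Twisted factors.} By Lemma \ref{twisted}, the form $2(\cdot,\sigma\,\cdot)$ vanishes on $A^+$ and on $A^-$. By \eqref{tw}, it induces a unitary pairing between $\eta^\perp\cong A^+$ and $\omega^\perp\cong A^-$. So there is a partial isometry $\tilde c$ from $\bar\eta^\perp$ onto $\omega^\perp$ with
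\[
2(u,\sigma u)=2\,(u\bar\omega)^T\tilde c^{\,*}(u\bar\eta)=2\la Q(u)\tilde c,\omega\eta^T\ra\qquad(u\in A).
\]
In the triple of all $g\times g$ matrices, $V_0(\tilde c)=\C\,\omega\eta^T$. By \eqref{pic}, the twisted entry
\[
f_i=\la\pi_{\tilde c},\omega\eta^T\ra/(|\omega||\eta|)
\]
has the required differential and Hessian.

\emph{Assembling the block.} In both cases, the Schwarz lemma gives $f_i(\zeta e^i)=\zeta$. Together with \eqref{S} for $f_i$, this shows that the Hessian of $f_i$ vanishes on $\C e^i\times(E\cap V^i)$.

Let $\iota$ be the identity on the flat factors and $f_i$ on the others. It maps into a product of domains of symmetric matrices, which we embed block diagonally in a single such domain. The covector $a$ is the pullback of a covector $(\omega_i\omega_i^T)_i$. Let $\omega=(\omega_i)_i$.

Let $E^\flat$ be the orthogonal complement in $E$ of the spaces $A^i$ of the non-flat factors. The map $u\mapsto d\iota_0(u)\bar\omega$ is an isometry from $E^\flat$ onto the standard Hermitian space containing $\omega$, and it sends $e$ to $\omega$. So it sends $\Lambda\cap E^\flat$ to a real form of $\omega^\perp$. Choose an orthonormal basis $y_k$ of this real form, and put $c=\sum y_ky_k^T$. Then $V_0(c)=\C\,\omega\omega^T$, and the Hessian of $\la\pi_c,\omega\omega^T\ra$ is
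\[
u\mapsto2\sum\la u\bar\omega,y_k\ra^2 .
\]
By the chain rule, the period function $\pi_c\circ\iota$ has the involution $\sigma$ on $U\cap E^\flat$ and on each $A^i$, with no cross terms. So it has the given data.

{\em Remark:} The involution of a positive functional preserves $E_2$ and $E_1$. For a twisted entry, it can be any antiunitary involution interchanging $A^+$ and $A^-$. When $g\ge3$, some of these do not preserve $E_2$. The corresponding twisted entries have differential of rank two and are not positive functionals in any tube realization. So they are not obtained from (a) or (b).

\subsection{Completing the proof of Theorem \ref{main}}\label{complete}
Let $G:\Omega\to N'$ be the product of the maps constructed for the blocks. It is a standard map with the same data as $F$. By Proposition \ref{data}(1), $\ker dF=\ker dG$ near $0$. By analytic continuation, this holds on the whole domain of $F$. This proves Theorem \ref{local}.

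Now suppose $F:\Omega\to N$ is an isometric submersion, which we may assume is nonconstant. It is equidistant, so we have a map $G$ as above. There is a holomorphic section $j:N'\to\Omega$ of $G$ with $j(0)=0$. For a boundary projection, it is the inclusion of $\Omega\cap V_0(c)$. For a period function, it is the disk spanned by the support $e$, by the Schwarz lemma.

Put $\kappa=F\circ j$. Then $F=\kappa\circ G$ near $0$, and hence everywhere. Since $F$ and $G$ are isometric submersions of the same rank, $\kappa$ is a local biholomorphism which preserves the Kobayashi norm. Smooth paths in $N$ have finite length, and $N'$ is complete. So paths lift, and $\kappa$ is a covering.

The converse follows from Lemma \ref{standard}, because coverings preserve the Kobayashi norm. \qed

\begin{proof}[Proof of Corollary \ref{schwarz}]
The map $f$ is equidistant. By Theorem \ref{local}, it is locally $\kappa\circ G$, where $G$ is a period function of some of the factors. The map $\kappa$ is a holomorphic local isometry of the Poincar\'e metric, so it extends to an automorphism of $\D$. The identity $f=\kappa\circ G$ then holds throughout by analytic continuation. The domains in (a), (b) and (c) are of tube type, and every irreducible tube carries a positive functional.
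\end{proof}

\begin{proof}[Proof of Corollary \ref{foliation}]
By Theorem \ref{local} and analytic continuation, the lifted foliation is tangent to $\ker dG$ for a standard map $G$. This map is rational on $V$. So the stabilizer of $\ker dG$ is Zariski closed in the identity component of $\mathrm{Aut}(\Omega)$. It contains a lattice, so it is the whole identity component by the Borel density theorem \cite{Bor}. Then $\ker dG_0$ is invariant under the connected isotropy group, and hence is a sum of factors of $V$. By homogeneity, the foliation is the corresponding product foliation.
\end{proof}

\end{document}
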